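\documentclass[aps,prd,onecolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Complete cosmological scenarios from an optimal ladder of sine-Gordon fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Direct sums of sine-Gordon and $Z_2$ superpotentials have been proposed as analytical models of the whole expansion history. We show that a sum of sine-Gordon terms whose rates double from one field to the next gives a closed-form cosmology with inflation, radiation and matter eras of arbitrary length and accuracy, and a $\Lambda$CDM future. A refinement reproduces any flat multi-fluid history, from a Hubble rate $H_{\rm in}$ down to its final value $H_\Lambda$, with $\log_2(H_{\rm in}/H_\Lambda)+O(1)$ fields, where only the last term depends on the accuracy. We prove that, at high accuracy, no choice of couplings or kink positions lowers the leading term. Finally, every model of this class that reaches a matter or radiation era ends at an unstable point, and we give a deformation which keeps our solutions and makes them attractors.
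\end{abstract}

\maketitle

\section{Introduction}

The standard picture of the Universe has two accelerated stages, inflation and the present one \cite{sn}, separated by long eras of radiation and matter. It is natural to ask for one analytical solution containing all four. This can be obtained from a running vacuum or a nonlinear equation of state \cite{lbs,chavanis}, or by reconstructing a scalar potential from the desired scale factor \cite{ellis,elizalde}. In the reconstruction approach the history is stored in a free function.

A more restrictive approach assembles the model from a few fixed kink superpotentials, using the first-order formalism \cite{salopek,bglm}. Two- and three-field examples appear in \cite{ms,three}, and further solutions joining two de Sitter phases in \cite{russo}. The work closest to ours is that of Correa, Moraes, de Souza Dutra, Santos and de Paula \cite{correa}, who adapted a braneworld construction \cite{branes} to sums of sine-Gordon, $Z_2$ and BNRT terms. For selected parameters, their plots of the equation of state (EoS) parameter $\omega$ show a peak near $1/3$ and, in their Model III, a short plateau near zero. This gives the four eras in the right order, but with no control of their length or accuracy.

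Long eras of nearly constant $\omega$ have since been found in towers of fields, under the name of stasis \cite{dienes}. Halverson and Pandya \cite{halverson} showed that geometrically spaced decay rates give a duration linear in the number of species, and a ladder of axions across cosmic history is studied in \cite{sengupta}. Geometric rates are also the standard way to approximate a power law by exponentials. There any fixed ratio leaves a log-periodic ripple, so the ratio must tend to one as the accuracy increases \cite{beylkin,mclean}.

Here we show that sine-Gordon kinks with ratio two leave no ripple, and that this ratio is optimal. Our results are the following.
\begin{enumerate}
\item An explicit $N$-field model has all four eras, with radiation and matter plateaus of arbitrary length and error bounds independent of $N$ (Theorem~\ref{th:A}). For comparison, the models plotted in \cite{correa} cannot hold $|\omega-1/3|\le0.05$ for $4.5$ e-folds with any values of their parameters (Proposition~\ref{pr:few}).
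\item Every flat multi-fluid history with a positive cosmological constant is reproduced to any accuracy with one field per halving of $H$, plus a bounded number (Theorem~\ref{th:B}).
\item At high accuracy, no sum of sine-Gordon and $Z_2$ kinks can do this with asymptotically fewer fields (Theorem~\ref{th:low}).
\item Any such sum that reaches $\omega\ge0$ has an unstable final state (Proposition~\ref{pr:unst}). A transverse mass term stabilizes our solutions without changing them (Theorem~\ref{th:C}).
\end{enumerate}
The identity behind the construction is classical: it is the logarithmic derivative of the Vi\`ete--Euler product. To our knowledge its use here and the results above are new.

Section~\ref{sec:fof} fixes the formalism and the class of models. Section~\ref{sec:sfs} constructs the field solutions, and Section~\ref{sec:cp} proves the statements about their cosmology. Section~\ref{sec:disc} discusses their meaning and limits.

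\section{A brief account of the first-order formalism}
\label{sec:fof}

We take $N$ canonical fields $\phi=(\phi_1,\dots,\phi_N)$, minimally coupled to gravity in a flat Friedmann--Robertson--Walker universe, with $c=4\pi G=1$. The equations of motion are
\begin{equation}
3H^2=|\dot\phi|^2+2V,\qquad \dot H=-|\dot\phi|^2,\qquad \ddot\phi+3H\dot\phi+\nabla V=0 .
\label{eom}
\end{equation}
The EoS parameter and the acceleration parameter $\bar q=a\ddot a/\dot a^2$ are given by
\begin{equation}
\epsilon\equiv-\frac{\dot H}{H^2}=\frac{d}{dt}\frac1H=\frac32(1+\omega)=1-\bar q .
\label{eps}
\end{equation}
If $V=\frac32W^2-\frac12|\nabla W|^2$, then Eqs.~(\ref{eom}) follow from
\begin{equation}
H=-W,\qquad \dot\phi=\nabla W .
\end{equation}

By a \emph{kink model} we mean a superpotential $W={\rm const}+\sum_jW_j(\phi_j)$, together with a solution, in which each term is of sine-Gordon type ($\kappa_j=1$) or of $Z_2$ type ($\kappa_j=2$):
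\begin{align}
\kappa_j=1:&& W_j&=f_j^2\lambda_j\sin\frac{\phi_j}{f_j},& \phi_j&=f_j\arctan\sinh\lambda_j(t-t_j),\label{sg}\\
\kappa_j=2:&& W_j&=f_j^2\lambda_j\Big(\frac{\phi_j}{f_j}-\frac{\phi_j^3}{3f_j^3}\Big),& \phi_j&=f_j\tanh\lambda_j(t-t_j).
\end{align}
The amplitudes $f_j>0$, the rates $\lambda_j>0$ and the centres $t_j$ are arbitrary. We then have
\begin{equation}
H(t)=H_\Lambda+\int_t^\infty G(t')\,dt',\qquad G=\sum_{j=1}^Ng_j,\qquad g_j=f_j^2\lambda_j^2\sech^{2\kappa_j}\lambda_j(t-t_j),
\label{G}
\end{equation}
where $H_\Lambda$ is set by the additive constant in $W$. For $H_\Lambda>0$ the Hubble parameter decreases between two finite positive values. Both accelerated stages are therefore automatic, and the difficulty lies between them.

\section{Scalar field solutions}
\label{sec:sfs}

\subsection{The earlier models}

The cosmologies plotted in \cite{correa} are kink models with $N\le4$. This is evident for their Model I. In the notation of that paper, the coupled part of Model II on the plotted branch $\lambda_3=\mu_3$ is
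\begin{equation}
\lambda_3\Big(\frac{\phi_3^3}{3}+\phi_3\phi_4^2-\phi_3\Big)
=\frac{\lambda_3}{2}\sum_\pm\Big[\frac{(\phi_3\pm\phi_4)^3}{3}-(\phi_3\pm\phi_4)\Big].
\end{equation}
For Model III write $\lambda_3=2\cot2\vartheta$ with $0<\vartheta<\pi/2$, and let $u=\phi_3\cos\vartheta+\phi_4\sin\vartheta$ and $v=\phi_4\cos\vartheta-\phi_3\sin\vartheta$. The coupled part becomes
\begin{equation}
\phi_4-\frac{\lambda_3\phi_3^3}{3}-\phi_3^2\phi_4-\frac{\phi_4^3}{3}
=u\sin\vartheta-\frac{u^3}{3\sin\vartheta}+v\cos\vartheta-\frac{v^3}{3\cos\vartheta}.
\end{equation}
In both cases an orthogonal change of fields leaves two $Z_2$ terms.

\subsection{Model A}

Choose $H_\Lambda>0$ and integers $1\le m<N$, and put
\begin{equation}
\alpha=3H_\Lambda,\qquad \beta=2^m\alpha,\qquad \gamma=2^N\alpha .
\end{equation}
Our first model is
\begin{equation}
W=-H_\Lambda-\sum_{j=1}^Nf_j^2\lambda_j\Big(1-\sin\frac{\phi_j}{f_j}\Big),\qquad
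\lambda_j=2^{j-2}\alpha,\qquad
f_j^2=\begin{cases}2/3,&j\le m,\\ 1/2,&j>m,\end{cases}
\label{WA}
\end{equation}
with the kinks (\ref{sg}) all centred at $t_j=0$. Define $b_\nu(t)=\nu/(e^{\nu t}-1)$. Since
\begin{equation}
\lambda(1-\tanh\lambda t)=\frac{2\lambda}{e^{2\lambda t}+1}=b_{2\lambda}-b_{4\lambda},
\label{tele}
\end{equation}
the sum in $H=-W$ telescopes. For every $N$ we obtain
\begin{equation}
H=H_\Lambda\coth\frac{\alpha t}{2}-\frac{\beta/6}{e^{\beta t}-1}-\frac{\gamma/2}{e^{\gamma t}-1},\qquad
a^6\propto\frac{\sinh^4(\alpha t/2)}{(1-e^{-\beta t})(1-e^{-\gamma t})^3}.
\label{HA}
\end{equation}
These formulas hold for all real $t$, the singularities at $t=0$ being removable. The inflationary Hubble rate is $H(-\infty)=(3\cdot2^{N-1}+2^{m-1}-1)H_\Lambda$.

For later use we define
\begin{equation}
B(z)=\frac{z}{e^z-1},\qquad E(z)=B(z)B(-z)=\frac{(z/2)^2}{\sinh^2(z/2)} .
\end{equation}
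For $z>0$ both functions decrease exponentially to zero, and $1-z/2\le B\le E\le1$. The derivative of (\ref{tele}) reads $x^2\sech^2x=E(2x)-E(4x)$. Summing it gives an exact partition of unity,
\begin{equation}
\sum_{k\in\mathbb Z}K(s-k)=1,\qquad K(s)=4^s\sech^2(2^s).
\label{pou}
\end{equation}

\subsection{Model B}
\label{sec:B}

We now aim at a prescribed history. Fix distinct numbers $\omega_1,\dots,\omega_r>-1$, let $\epsilon_i=\frac32(1+\omega_i)$, and consider
\begin{equation}
H_*^2=H_\Lambda^2+\sum_{i=1}^rc_i\,a_*^{-2\epsilon_i},\qquad a_*(0)=0,\qquad c_i>0,\quad H_\Lambda>0,
\label{target}
\end{equation}
for $t\ge t_{\rm in}>0$. The standard model has $(\omega_1,\omega_2)=(1/3,0)$. We write $H_{\rm in}=H_*(t_{\rm in})$, denote by $\epsilon_-$ and $\epsilon_+$ the least and greatest $\epsilon_i$, and rescale time so that $H_\Lambda=1$. The function to be matched is
\begin{equation}
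F(s)=-t^2\dot H_*(t),\qquad s=\log_2t .
\end{equation}

\emph{Bounds on the target.} The quantity $-\dot H_*=\sum_i\epsilon_ic_ia_*^{-2\epsilon_i}$ lies between $\epsilon_-(H_*^2-1)$ and $\epsilon_+(H_*^2-1)$. Also $0\le\ddot H_*\le2\epsilon_+H_*|\dot H_*|$. Hence
\begin{equation}
\coth\epsilon_+t\le H_*\le\coth\epsilon_-t,\qquad
0<F\le\frac{\epsilon_+t^2}{\sinh^2\epsilon_-t},\qquad
\Big|\frac{dF}{ds}\Big|\le2F\,(1+\epsilon_+tH_*).
\label{Fb}
\end{equation}
This bounds $F$, $|dF/ds|$ and the variation of $F$ on $s\ge0$. For $s\le0$ write $F=\epsilon_*(tH_*)^2$, with $\epsilon_*=-\dot H_*/H_*^2$. The function $\epsilon_*$ is nonincreasing because $\ln H_*$ is convex in $\ln a_*$, and so is its mean over $(0,t)$, which is $1/(tH_*)$. Both factors of $F$ are thus monotone and bounded on $s\le0$. It follows that $F$, $|dF/ds|$ and the total variation of $F$ are at most a constant $C_0$ that depends only on the $\omega_i$.

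\emph{The ladder.} Fix a tolerance $\zeta>0$. Let $s_1=\min(\log_2t_{\rm in},0)$, and use (\ref{Fb}) to choose $s_2\ge0$ with $F\le\zeta$ for $s\ge s_2$. Choose an integer $D$ such that $\sum_{|s-k|>D}K(s-k)\le\zeta/C_0$ for all $s$. For each integer $k\in[s_1-D,s_2+D]$ take a sine-Gordon kink with centre $0$, rate $2^{-k}$ and
\begin{equation}
f^2=F_k\equiv\min_{|s-k|\le D}F(s).
\end{equation}
These kinks contribute $Q(s)=\sum_kF_kK(s-k)$ to $t^2G$. By (\ref{pou}),
\begin{equation}
Q(s)\le F(s)+\zeta\quad\text{for all }s,\qquad
Q(s)\ge\min_{|s'-s|\le2D}F(s')-\zeta\quad\text{for }s_1\le s\le s_2 .
\label{Qb}
\end{equation}

\emph{The transitions.} Put $P=\max(F-Q-2\zeta,0)$, so that $|F-Q-P|\le2\zeta$. Split $P$ into the pieces $P_l(s)=P(s)\max(1-|s-l|,0)$, $l\in\mathbb Z$, and discard those that vanish on $s\ge s_1$. If $P_l$ is kept, (\ref{Qb}) shows that $F$ varies by more than $\zeta$ on $[l-2D-1,l+2D+1]$. So at most $J=(4D+3)C_0/\zeta$ pieces are kept.

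For each of them, $\chi(t)=t^{-2}P_l(l+\log_2t)$ is nonnegative and supported in $[1/2,2]$, and its Lipschitz constant is bounded in terms of $C_0$. Convolve $\chi$ with $\frac\lambda2\sech^2\lambda t$, where $\lambda$ is a large power of two, and replace the integral by a Riemann sum. This gives a sum $\tilde\chi$ of sine-Gordon profiles centred in $[1/2,2]$. By the Lipschitz bound and the exponential tails, we can arrange $t^2|\tilde\chi-\chi|\le\zeta/J$ for all $t>0$, with $\lambda$ and the number of terms depending only on $C_0$ and $\zeta/J$. We add to the model the kinks of $4^{-l}\tilde\chi(2^{-l}t)$.

Model B consists of all these kinks, with $H(+\infty)=H_\Lambda$. Since $t_{\rm in}\ge1/(\epsilon_+H_{\rm in})$ by (\ref{Fb}), it satisfies
\begin{equation}
|\dot H-\dot H_*|\le\frac{3\zeta}{t^2}\quad(t\ge t_{\rm in}),\qquad
N\le\log_2\frac{H_{\rm in}}{H_\Lambda}+C(\zeta,\omega_1,\dots,\omega_r).
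\label{Bb}
\end{equation}

\subsection{Model C}

In Models A and B every rate is an integer multiple of the smallest one, $\lambda_{\min}$, and $\lambda_{\min}<3H_\Lambda$. The fields satisfy $\pi/2-\phi_j/f_j=2\arctan e^{-\lambda_j(t-t_j)}$. Thus $e^{\mp\lambda_{\min}t}$ is a regular analytic parameter of the orbit near $t=\pm\infty$, and the closure of the orbit is a compact embedded analytic arc $\Gamma$.

Prolong $\Gamma$ slightly beyond its ends, and let $d(\phi)$ be the distance to the prolonged arc. The function $d^2$ is smooth near $\Gamma$, and we extend it smoothly and nonnegatively elsewhere. Model C is either of the previous models with the potential
\begin{equation}
V_M=\tfrac32W^2-\tfrac12|\nabla W|^2+\tfrac12M^2W^2d^2 ,
\label{VM}
\end{equation}
where $M$ is a constant. This is the familiar device of giving the transverse directions a mass, here $MH$. The added term and its gradient vanish on $\Gamma$, so the same $\phi(t)$ and $a(t)$ still solve (\ref{eom}).

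\section{Cosmological parameters}
\label{sec:cp}

\subsection{The four eras}

Write $X=\frac{\alpha t}{2}\coth\frac{\alpha t}{2}$, $B_\nu=B(\nu t)$ and $E_\nu=E(\nu t)$. For Model A, Eq.~(\ref{HA}) gives
\begin{equation}
6tH=4X-B_\beta-3B_\gamma,\qquad 6t^2G=4E_\alpha-E_\beta-3E_\gamma,\qquad
1+\omega=\frac{4\,(4E_\alpha-E_\beta-3E_\gamma)}{(4X-B_\beta-3B_\gamma)^2}.
\label{wA}
\end{equation}

\begin{theorem}\label{th:A}
For all $1\le m<N$, Model A has $-1<\omega<1/3$ at all times. Moreover:

(i) \emph{Inflation.} For $t<0$, $\bar q>1/3$ and $1+\omega\le8/(\gamma t)^2$.

(ii) \emph{Radiation.} For $t>0$, $\frac13-\omega\le2\beta t+\frac43E(\gamma t)$.

(iii) \emph{Matter and dark energy.} For $t>0$,
\begin{equation}
\Big|\frac{H}{H_\Lambda\coth(3H_\Lambda t/2)}-1\Big|\le E(\beta t),\qquad
\Big|\omega+\tanh^2\frac{3H_\Lambda t}{2}\Big|\le3E(\beta t).
\end{equation}
\end{theorem}

The comparison functions in (iii) are the exact ones for dust and a cosmological constant. So $\omega\simeq1/3$ for $1/\gamma\ll t\ll1/\beta$, and $\omega\simeq0$ for $1/\beta\ll t\ll1/\alpha$. The two lengths are set independently by $\gamma/\beta=2^{N-m}$ and $\beta/\alpha=2^m$.

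\begin{proof}
Let $u_\nu=\alpha/2+b_\alpha-b_\nu$. Then $H=u_\gamma/2+u_\beta/6$, and $0<u_\beta<u_\gamma$ by (\ref{tele}). From $\dot b_\nu=-b_\nu(b_\nu+\nu)$ we find
\[
u_\nu^2+\dot u_\nu=\frac{\alpha^2}{4}+b_\nu\Big(\nu\coth\frac{\nu t}{2}-\alpha\coth\frac{\alpha t}{2}\Big).
\]
For $\nu>\alpha$ this is positive, because both factors in the last term have the sign of $t$. Hence
\[
0<G\le\frac{u_\gamma^2}{2}+\frac{u_\beta^2}{6}<\frac{u_\gamma^2}{2}+\frac{u_\gamma u_\beta}{3}<2H^2 ,
\]
which is $-1<\omega<1/3$.

(i) For $t<0$ we have $H\ge H(0)=(\beta+3\gamma)/12$ and $G\le G(0)=(\beta^2+3\gamma^2-4\alpha^2)/72<\frac23H(0)^2$. This gives $\bar q>1/3$. The second bound follows from $H>\gamma/4$ and $t^2G\le2/3$.

(ii) We have $4E_\alpha-E_\beta\ge3E_\beta\ge3(1-\beta t/2)$. Since $X\le1+\alpha t/2$ and $2\alpha\le\beta$, also $0<6tH\le3(1+\beta t/2)$. Therefore
\[
1+\omega\ge\frac43\,\frac{\max(1-\beta t/2-E_\gamma,\,0)}{(1+\beta t/2)^2}\ge\frac43\Big(1-\frac32\beta t-E_\gamma\Big).
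\]

(iii) Put $\xi_1=(B_\beta+3B_\gamma)/(4X)$ and $\xi_2=(E_\beta+3E_\gamma)/(4X^2)$. Both lie in $[0,E_\beta]$, since $X\ge1$. By (\ref{wA}), $H=(1-\xi_1)H_\Lambda\coth(\alpha t/2)$ and $(1+\omega)(1-\xi_1)^2=\sech^2(\alpha t/2)-\xi_2$. Thus
\[
\omega+\tanh^2\frac{\alpha t}{2}=(1+\omega)(2\xi_1-\xi_1^2)-\xi_2\in\Big[-E_\beta,\ \frac83E_\beta\Big]. \qedhere
\]
\end{proof}

Model A does not have exactly the standard transition from radiation to matter. Model B reproduces it as well.

\begin{theorem}\label{th:B}
For every $\delta>0$ there is a constant $C=C(\delta,\omega_1,\dots,\omega_r)$ with the following property. For all $c_i$, $H_\Lambda$ and $t_{\rm in}$, some sine-Gordon kink model with $N\le\log_2(H_{\rm in}/H_\Lambda)+C$ fields satisfies
\begin{equation}
|H/H_*-1|\le\delta,\qquad|\omega-\omega_*|\le\delta\qquad\text{for all }t\ge t_{\rm in}.
\label{acc}
\end{equation}
\end{theorem}

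\begin{proof}
Integrate (\ref{Bb}) from $t$ to infinity and use $1/t\le\epsilon_+H_*$. This gives $|H-H_*|\le3\zeta\epsilon_+H_*$, while (\ref{Bb}) itself gives $|\dot H-\dot H_*|\le3\zeta\epsilon_+^2H_*^2$. By (\ref{eps}), these imply (\ref{acc}) once $\zeta$ is small in terms of $\delta$ and $\epsilon_+$.
\end{proof}

\subsection{The least number of fields}

We begin with an elementary bound, valid at any accuracy.

\begin{proposition}\label{pr:few}
Suppose that a kink model has $H>0$ and $0<\epsilon_a\le\epsilon\le\epsilon_b$ on a compact time interval $I$, over which $H$ falls by a factor $R$. Then
\begin{equation}
\epsilon_a\,\Delta\ln a\le\ln R\le\frac{e^2}{4}\Big(\frac{\epsilon_b}{\epsilon_a}\Big)^2N .
\end{equation}
\end{proposition}

\begin{proof}
The first inequality follows from $d\ln H=-\epsilon\,d\ln a$. For the second, place the origin of time so that $1/H=\epsilon_at$ at the left end of $I$. Then $\epsilon_at\le1/H\le\epsilon_bt$ on $I$, and so $t^2g_j\le\epsilon_b/\epsilon_a^2$. Let $T$ maximize $t^2g_j$ on $I$. Then $[\dot g_j(T)/g_j(T)+2/T](t-T)\le0$ for $t\in I$. As $\ln g_j$ is concave, $g_j(t)\le g_j(T)e^{2-2t/T}$ on $I$. Hence
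\[
\int_I\frac{g_j}{H}\,dt\le\epsilon_b\,g_j(T)\int_0^\infty te^{2-2t/T}dt\le\frac{e^2}{4}\Big(\frac{\epsilon_b}{\epsilon_a}\Big)^2 .
\]
The sum of these integrals over $j$ is $\ln R$.
\end{proof}

For $N\le4$ and $|\omega-1/3|\le0.05$ we have $\epsilon_a=1.925$ and $\epsilon_b=2.075$, so $\Delta\ln a<4.5$. The standard history has about $14$ e-folds between a temperature of $1$ MeV and matter--radiation equality.

The next theorem gives the sharp coefficient.

\begin{theorem}\label{th:low}
Fix $\omega_1,\dots,\omega_r>-1$ and $0<\eta<1$. There are $\delta>0$ and $C$ such that the following hold for every kink model.

(a) Let $I_1,\dots,I_r$ be disjoint compact time intervals, some of which may be empty. If on $I_i$ we have $H>0$ and $|\omega-\omega_i|\le\delta$, and $H$ falls by a factor $R_i$, then $N\ge(1-\eta)\log_2(R_1\cdots R_r)-C$.

(b) If (\ref{acc}) holds for a history (\ref{target}), then $N\ge(1-\eta)\log_2(H_{\rm in}/H_\Lambda)-C$.
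\end{theorem}

The proof uses complex time. A kink profile $g_j$ has the imaginary period $i\ell_j$, with $\ell_j=\pi/\lambda_j$, and no pole in the strip $|{\rm Im}\,t|<\ell_j/2$. We first show that such functions can sum to a power law only if their periods decrease no faster than $2^{-j}$. The idea is in the spirit of P\'olya's gap theorem \cite{levinson}, and the averaging kernels are the standard infinite convolutions of boxes \cite{hormander}.

\begin{lemma}\label{lem}
Let $1>\ell_1\ge\ell_2\ge\dots>0$, with $S_k=\sum_{j\ge k}\ell_j$ finite. Let $g_j$ be holomorphic on the union of the half-plane ${\rm Re}\,t>0$ and the strip $|{\rm Im}\,t|<\ell_j/2$. Assume that in the half-plane $g_j$ has period $i\ell_j$ and tends uniformly to zero as ${\rm Re}\,t\to\infty$, and that $\sum_jg_j$ converges locally uniformly there. Suppose that
\begin{equation}
U(t)+\sum_{j\ge1}g_j(t)=\frac{h}{t^2}\qquad(t>0),
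\label{ident}
\end{equation}
where $h>0$ and $U$ is holomorphic in $|{\rm Im}\,t|<1/2$. Then $S_k\ge2^{-k}S_1$ for every $k$.
\end{lemma}

\begin{proof}
Let $\psi_k$ be the probability density of a sum of independent variables, uniform on $[-\ell_j/2,\ell_j/2]$ for $j\ge k$. It is smooth and even, its support is $[-S_k/2,S_k/2]$, and
\begin{equation}
\ell_k\psi_k'(y)=\psi_{k+1}(y+\ell_k/2)-\psi_{k+1}(y-\ell_k/2).
\label{psi}
\end{equation}
It is not real analytic at the two ends of its support. Let $A_k\le S_k$ be the supremum of the lengths of open intervals inside the support on which $\psi_k$ is real analytic, or zero if there are none. We claim that
\begin{equation}
S_k+A_k\le2\,(S_{k+1}+A_{k+1}).
\label{doubling}
\end{equation}

Suppose first that $\ell_k\le S_{k+1}$. The supports of the two terms in (\ref{psi}) overlap in an interval of length $S_{k+1}-\ell_k$, and on each side of it only one term is present. Hence $A_k\le S_{k+1}-\ell_k+2A_{k+1}$. Adding $S_k=S_{k+1}+\ell_k$ gives (\ref{doubling}).

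Suppose next that $d_k\equiv\ell_k-S_{k+1}>0$. The mean of $g_j$ over a vertical period in the half-plane is constant and tends to zero, so it vanishes. Averaging with $\psi_{k+1}$ therefore annihilates every $g_j$ with $j>k$. Continuing (\ref{ident}) analytically and averaging, we get
\[
h\int\frac{\psi_{k+1}(y)\,dy}{(t+iy)^2}=\int\Big(U+\sum_{j\le k}g_j\Big)(t+iy)\,\psi_{k+1}(y)\,dy
\]
for ${\rm Re}\,t>0$ and $|{\rm Im}\,t|<d_k/2$. The right side is holomorphic in the whole strip $|{\rm Im}\,t|<d_k/2$. Taking a primitive, the function $\int\psi_{k+1}(y)(t+iy)^{-1}dy$ extends holomorphically to that strip. Its real part is a Poisson integral, which tends to $\pi\psi_{k+1}(y_0)$ as $t\to iy_0$ from the right.

Thus $\psi_{k+1}$ is real analytic on $(-d_k/2,d_k/2)$. This interval cannot contain the ends of the support, so $d_k\le A_{k+1}$. In (\ref{psi}) the two supports are now separated by a gap of length $d_k$, and $\psi_k$ is not analytic at the edges of the gap. Hence $A_k\le\max(A_{k+1},d_k)=A_{k+1}$. Together with $S_k=2S_{k+1}+d_k$, this again gives (\ref{doubling}).

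Iterating, $S_1\le2^{k-1}(S_k+A_k)\le2^kS_k$.
\end{proof}

We also need three elementary estimates for a profile $g\propto\sech^{2\kappa}\lambda(t-t_0)$ with $\kappa\in\{1,2\}$. Let $x,x',y$ be real. From $|\cosh(x+iy)|\ge\cosh x\,|\cos y|$ and $|\dot g|\le4\lambda g$,
\begin{equation}
|g(x+iy)|\le\frac{e^{4\lambda|x-x'|}}{\cos^4\lambda y}\,g(x')\qquad(|\lambda y|<\pi/2).
\label{e1}
\end{equation}
If $x'$ lies between $t_0$ and $x$, the addition formulas and $|\cosh(x+iy)|\ge|\sinh x|$ give
\begin{equation}
g(x)\le\frac{g(x')}{\cosh^2\lambda(x-x')},\qquad|g(x+iy)|\le\frac{g(x')}{\sinh^{2\kappa}\lambda|x-x'|}.
\label{e2}
\end{equation}
Taking for $x'$ the point of a compact interval $I$ nearest to $t_0$, we obtain
\begin{equation}
\int_Ig\,dt\le\frac{2}{\lambda}\max_Ig\le\ell\,\max_Ig .
\label{e3}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:low}]
If (a) fails, there is a sequence of kink models with $\delta\to0$, $L\equiv\log_2(R_1\cdots R_r)\to\infty$ and $N\le(1-\eta)L$. We pass to subsequences without comment.

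\emph{Step 1: choice of an epoch.} In the increasing variable $x=-\log_2H$, the $I_i$ become disjoint intervals of total length $L$. Let $\mu$ be the counting measure of the points $\log_2\ell_j$. Let $\tilde\mu$ be that of the points $x(t_j)$, for the centres lying in $\bigcup_iI_i$. Both have mass at most $N$.

We use the one-sided maximal inequality of F.~Riesz \cite{riesz}. For a finite measure $\mu$ on $\mathbb R$ and $\theta>0$, the set of $x$ such that $\mu([x-s,x])>\theta s$ for some $s>0$ has length at most $\mu(\mathbb R)/\theta$. The same holds for $[x,x+s]$.

Fix $\theta\in(1-\eta,1)$, and then $\Theta$ with $(1-\eta)(1/\theta+2/\Theta)<1$. For large $L$ there is a point $x_0$ in one of the intervals, at distance at least $\sqrt L$ from its ends, such that
\begin{equation}
\mu([x_0-s,x_0])\le\theta s,\qquad\tilde\mu([x_0-s,x_0+s])\le2\Theta s\qquad\text{for all }s>0 .
\label{sparse}
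\end{equation}
We may assume that the index $i$ of this interval is fixed, and we put $h=1/\epsilon_i$.

Rescaling time preserves the class of kink models and shifts $x$ and $\log_2\ell_j$ equally. We use it to set $x_0=0$, and translate time so that this epoch is $t=h$. By (\ref{eps}), $1/H=1+(t-h)(1/h+O(\delta))$ on $I_i$. Hence $I_i$ eventually contains any compact subset of $(0,\infty)$, and
\begin{equation}
H\to h/t,\qquad G\to h/t^2\qquad\text{locally uniformly on }(0,\infty).
\label{lim}
\end{equation}
By (\ref{sparse}), the number of centres in any such compact set stays bounded.

\emph{Step 2: the limit.} By (\ref{e1}) with $x'=h$, the sum of the profiles with $\ell_j>1$ is locally uniformly bounded in $|{\rm Im}\,t|<1/2$. By Montel's theorem it converges there to a holomorphic function $U$.

Relabel the other kinks so that $1\ge\ell_1\ge\ell_2\ge\cdots$. The first inequality in (\ref{sparse}) gives
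\begin{equation}
\ell_j\le2^{-j/\theta}.
\label{fast}
\end{equation}
By a diagonal argument, for each $j$ either the $j$th kink is eventually absent, or $\kappa_j$ is constant and $\ell_j$, $g_j(h)$ and $t_j\in[-\infty,\infty]$ converge.

If $\lim\ell_j>0$, then $g_j$ converges locally uniformly to zero, to a kink profile, or to a multiple of $e^{\pm2\kappa_j\lambda_jt}$. The limit is at most $h/t^2$ for $t>0$, which excludes the growing exponential. If $\ell_j\to0$, then $g_j\to0$ in $L^1_{\rm loc}(0,\infty)$ by (\ref{e3}). For such indices and for absent ones we set $g_j=0$, and choose positive $\ell_j$ that respect the ordering and (\ref{fast}).

From now on $g_j$ and $\ell_j$ denote the limits. By (\ref{e3}), (\ref{lim}) and (\ref{fast}), the series passes to the limit in $L^1_{\rm loc}(0,\infty)$. So (\ref{ident}) holds almost everywhere.

\emph{Step 3: no poles in the right half-plane.} Let $0<x_1<x_2$. Only finitely many nonzero $g_j$ have a centre in $[x_1/2,\,x_2+x_1/2]$. For the others, (\ref{e2}) gives
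\[
|g_j(t)|\le\frac{4h}{x_1^2\,\sinh^{2\kappa_j}(\lambda_jx_1/2)}\qquad(x_1\le{\rm Re}\,t\le x_2),
\]
which is summable by (\ref{fast}). Hence $\sum_jg_j$ is meromorphic in ${\rm Re}\,t>0$, and (\ref{ident}) holds in the part of this half-plane where $|{\rm Im}\,t|<1/2$.

A nonzero kink with $t_j>0$ would have a pole in that region, at $t_j+i\ell_j/2$. All sine-Gordon poles are double with a negative leading coefficient, and all $Z_2$ poles are quadruple with a positive one. The poles of highest order at that point therefore cannot cancel, which contradicts (\ref{ident}). So every $g_j$ is holomorphic in the right half-plane, and Lemma~\ref{lem} applies:
\[
2^{-k}S_1\le S_k\le\frac{2^{-k/\theta}}{1-2^{-1/\theta}}\qquad\text{for all }k .
\]
This is impossible, since $S_1>0$ and $\theta<1$. Part (a) is proved.

\emph{Step 4: part (b).} Let $\delta_0$ be the tolerance given by (a), and take $\delta=\frac12\min(\delta_0,1)$. Let $I_i$ be the set of times $t\ge t_{\rm in}$ at which the $i$th fluid term of (\ref{target}) is at least $\Xi$ times each other term, including $H_\Lambda^2$. For $\Xi>1$ these are disjoint compact intervals. For $\Xi$ large, $|\omega_*-\omega_i|\le\delta$ on $I_i$, and hence $|\omega-\omega_i|\le\delta_0$.

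Outside the $I_i$, either $H_\Lambda^2$ is the largest term, and then $H_*^2\le(r+1)H_\Lambda^2$, or two terms are within a factor $\Xi$ of each other. For each pair of terms this occurs on an interval of $\ln a_*$ whose length is independent of the $c_i$ and $H_\Lambda$. Since $|d\ln H_*/d\ln a_*|\le\epsilon_+$ and $|H/H_*-1|\le1/2$, we get $\log_2(R_1\cdots R_r)\ge\log_2(H_{\rm in}/H_\Lambda)-C'$, with $C'$ depending only on $\delta$ and the $\omega_i$. Now apply (a).
\end{proof}

\subsection{Stability}

A point that attracts the first-order flow need not attract solutions of the full equations (\ref{eom}) \cite{abv,russo}. For kink models with a complete history, it never does.

\begin{proposition}\label{pr:unst}
If a kink model with $H_\Lambda>0$ has $\omega\ge0$ at some time, then the Hessian of $V$ at $\phi(+\infty)$ has a negative eigenvalue.
\end{proposition}

\begin{proof}
At that point $\nabla W=0$, $W=-H_\Lambda$ and $W_j''=-\kappa_j\lambda_j$. The Hessian of $V$ is thus diagonal, with entries
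\begin{equation}
m_j^2=\kappa_j\lambda_j\,(3H_\Lambda-\kappa_j\lambda_j).
\label{mass}
\end{equation}
If none is negative, then $-\dot g_j<2\kappa_j\lambda_jg_j\le6H_\Lambda g_j$ for all $j$. Summing and integrating from $t$ to infinity gives $G<6H_\Lambda(H-H_\Lambda)\le\frac32H^2$. So $\omega<0$ at all times.
\end{proof}

This applies to the scenarios of \cite{correa} and to our undeformed ones, and it is the reason for Model C. Following \cite{gordon}, split a homogeneous linear perturbation as $\delta\phi=\tau\dot\phi+\sigma$, with $\sigma$ normal to $\Gamma$. Let a prime denote $d/d\ln a$, taken in a parallel orthonormal frame of the normal bundle of $\Gamma$. Define
\begin{equation}
\Delta=\delta H+\dot\phi\cdot\delta\phi,\qquad{\cal E}^2=(\Delta/H)^2+|\sigma'|^2+M^2|\sigma|^2 .
\end{equation}
Here $\Delta$ is the change of $H$ at a fixed position along $\Gamma$. By (\ref{con}) below, ${\cal E}$ vanishes identically only for time translations.

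\begin{theorem}\label{th:C}
Consider Model C, and suppose that $\omega\le\bar\omega<1$ for $t>t_{\min}$. For all sufficiently large $M$, the point $\phi(+\infty)$ is a nondegenerate local minimum of $V_M$, and every homogeneous linear perturbation satisfies
\begin{equation}
{\cal E}(t)\le2\Big[\frac{a(t_0)}{a(t)}\Big]^{3(1-\bar\omega)/4}{\cal E}(t_0),\qquad t\ge t_0>t_{\min}.
\label{decay}
\end{equation}
\end{theorem}

For the solution (\ref{HA}) we may take $\bar\omega=1/3$ and $t_{\min}=-\infty$, so perturbations decay at least as $a^{-1/2}$ through all four eras. For Model B we may take $t_{\min}=t_{\rm in}$ whenever $\max_i\omega_i+\delta<1$.

\begin{proof}
On $\Gamma$ the Hessian of $V_M$ is $\nabla^2V+M^2H^2\Pi$, where $\Pi$ is the normal projection. At the final point the tangent is an eigenvector of $\nabla^2V$ with eigenvalue $\lambda_{\min}(3H_\Lambda-\lambda_{\min})>0$, by (\ref{mass}). This gives the first statement.

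Let $v=|\dot\phi|$ and let $\mathbf k$ be the curvature vector of $\Gamma$, so that $\Pi\ddot\phi=v^2\mathbf k$. Linearizing the first two equations of (\ref{eom}) gives $3H\delta H=\dot\phi\cdot\delta\dot\phi+\nabla V\cdot\delta\phi$ and $\delta\dot H=-2\dot\phi\cdot\delta\dot\phi$. With $\nabla V=-\ddot\phi-3H\dot\phi$, these become
\begin{equation}
3H\Delta=v^2(\dot\tau-2\,\mathbf k\cdot\sigma),\qquad\dot\Delta=-3H\Delta .
\label{con}
\end{equation}
Thus $\Delta_0=a^3\Delta$ is constant, as in the single-field case \cite{salopek}. In the parallel frame, the normal part of the linearized field equation is
\[
\ddot\sigma+3H\dot\sigma+(M^2H^2+\Pi\nabla^2V)\sigma-v^2(\mathbf k\cdot\sigma)\mathbf k+2v^2\dot\tau\,\mathbf k=0 .
\]
Eliminate $\dot\tau$ by (\ref{con}) and put $Z=(a^3H)^{1/2}$. We obtain
\[
(Z\sigma)''+(M^2+{\cal M})Z\sigma=-\frac{6\Delta_0\mathbf k}{Z},\qquad
{\cal M}=\frac{\Pi\nabla^2V\,\Pi}{H^2}+3\epsilon\,\mathbf k\mathbf k^{T}-\frac{Z''}{Z}.
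\]
Here $Z'/Z=(3-\epsilon)/2\ge3(1-\bar\omega)/4>0$.

The quantities $\epsilon$, $\mathbf k$ and the symmetric matrix ${\cal M}$ are independent of $M$ and smooth on the compact arc $\Gamma$, which is traversed once. They therefore have bounded derivatives and finite total variation in $\ln a$. Below, constants depend only on the background. Let
\[
y=Z\sigma+\frac{6\Delta_0\mathbf k}{M^2Z},\qquad Y^2=|y'|^2+y\cdot(M^2+{\cal M})y .
\]
Then $|y''+(M^2+{\cal M})y|\le C|\Delta_0|/(M^2Z)$. For $M^2\ge2\sup\|{\cal M}\|$ this gives
\[
Y'\le M^{-2}\big(\|{\cal M}'\|\,Y+C|\Delta_0|/Z\big).
\]
Since $Z$ grows exponentially in $\ln a$, Gronwall's inequality yields
\[
Y(t)\le\big(1+O(M^{-2})\big)Y(t_0)+O(M^{-2})\,|\Delta_0|/Z(t_0).
\]
From the definitions, $Z^2{\cal E}^2=(1+O(M^{-1}))(Y^2+\Delta_0^2/Z^2)$ uniformly in time. As $Z$ increases, $Z(t){\cal E}(t)\le(1+O(M^{-1}))Z(t_0){\cal E}(t_0)$. The lower bound on $Z'/Z$ now gives (\ref{decay}).
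\end{proof}

\section{Discussion}
\label{sec:disc}

The scenario of \cite{correa} can be made quantitative using only its sine-Gordon building block. As an illustration of Theorem~\ref{th:A}, take $H_\Lambda=1.8\times10^{-18}\,{\rm s}^{-1}$, $m=17$ and $N=70$. Then $1/\gamma\simeq1.6\times10^{-4}$~s, and $1/\beta\simeq1.4\times10^{12}$~s is close to the time of matter--radiation equality. The bounds give $|\omega-1/3|<2\times10^{-3}$ from $10^{-2}$~s to $10^{9}$~s. From $3\times10^{13}$~s onwards, $H$ and $\omega$ agree with the solution for dust and a cosmological constant to within $10^{-6}$. Each further field of the ladder roughly doubles the inflationary Hubble rate.

Theorems~\ref{th:B} and~\ref{th:low} determine the cost of a complete scenario built from kinks. In the limit of large hierarchy, followed by that of high accuracy, it is exactly one field per halving of $H$. Equivalently, each field provides $\frac12\ln2$ e-folds of radiation or $\frac23\ln2$ e-folds of matter. Higher accuracy changes only an additive constant, because the partition of unity (\ref{pou}) is exact.

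The lower bound concerns kink models, since a single field suffices when the potential is a free function \cite{ellis}. It does not cover general coupled superpotentials, such as the BNRT branch $\lambda_3=4\mu_3$. Its constants come from a compactness argument and are not explicit. At a given finite tolerance, Proposition~\ref{pr:few} is the explicit substitute.

As in \cite{correa}, our statements concern the homogeneous expansion. The fields imitate the EoS of radiation and matter, and we make no claim about the thermal history, the primordial spectrum or structure formation. The small value of $H_\Lambda$ is an input, fixed by the additive constant in $W$, so the cosmological constant problem remains. Finally, Proposition~\ref{pr:unst} shows that stability requires a departure from the pure direct sum. The term (\ref{VM}) provides one, at the price of a coupling $M$ that grows with the hierarchy.

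\end{document}
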